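\documentclass{amsart}
\usepackage{fullpage}
\usepackage{amsfonts,amsthm,amsmath,amssymb}

\newcommand{\D}{\mathbf{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Rel}{\mathcal{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[A sharp presentation for the mapping class group of the solenoid]
{A sharp presentation for the baseleaf preserving mapping class group of the punctured solenoid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bonnot, Penner and \v Sari\'c presented the baseleaf preserving mapping class group $Mod(\Hs)$ of the punctured solenoid using square, pentagon and coset relations. We show that all the square relations are redundant, and that a set of pentagon relations completes the presentation if and only if every prime power divides one of their indices. A single pentagon relation of index greater than $12$ already yields a central extension of $Mod(\Hs)$ by $\Q/\Z$. We also find a finitely generated subgroup of $Mod(\Hs)$ which lies in no finitely presented subgroup.
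\end{abstract}

\maketitle

\section{Introduction}

This note determines which square and pentagon relations are needed in the presentation, due to Bonnot, Penner and \v Sari\'c \cite{BPS}, of the baseleaf preserving mapping class group $Mod(\Hs)$. The punctured solenoid $\Hs$ is the inverse limit of the finite unbranched covers of a punctured hyperbolic surface. The group $Mod(\Hs)$ may be identified with the group of orientation preserving homeomorphisms of $S^1$ which conjugate some finite-index subgroup of $PSL_2(\Z)$ to another \cite{PS}. It is thus the part of the commensurator of a free group which respects punctures and orientation.

Penner and \v Sari\'c \cite{PS} showed that $Mod(\Hs)$ is generated by $PSL_2(\Z)$ and the Whitehead homeomorphisms. Each of the latter changes one $K$-orbit of edges of an ideal triangulation of the disk $\D$, where $K$ has finite index in $PSL_2(\Z)$. The presentation in \cite{BPS} comes from a simply connected complex $\X$ whose edges are these Whitehead moves. Its two-cells are of three kinds. A {\it square} says that two moves for the same $K$ commute, and a {\it pentagon} is the five-term relation for two adjacent moves. A {\it coset cell} breaks a move for $K$ into moves for a subgroup of $K$. We call $[PSL_2(\Z):K]$ the {\it index} of a pentagon. It is a multiple of $6$ and is at least $12$.

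We first show that one of the three families is superfluous.

\head{Theorem 3.3} {\it The boundary of every square is null-homotopic in the union of the one-skeleton of $\X$ and the coset cells.}

\medskip

The idea is to cut a square into small squares, each of which comes from a single Whitehead move on the once-punctured torus. We then study the effect of attaching an arbitrary set of pentagons, and obtain our main result.

\head{Theorem 5.1} {\it Let $\Rel$ be any set of square and pentagon relations, and let $\Lambda(\Rel)<\Q$ be generated by the reciprocals of the indices of the pentagons in $\Rel$. Let $M_\Rel$ be the group obtained from the presentation of \cite{BPS} by deleting the square and pentagon relations not in $\Rel$.

\noindent a) The natural map $M_\Rel\to Mod(\Hs)$ is an isomorphism if and only if every prime power divides the index of some pentagon in $\Rel$.

\noindent b) If $\Rel$ contains a pentagon of index greater than $12$, then the kernel of this map is central and isomorphic to $\Q/\Lambda(\Rel)$.}

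\medskip

For example, it suffices to keep no squares and the single ideal pentagon with vertices $\infty,0,1,2,3$, taken for the congruence subgroups $\Gamma(m!)$ with $m\ge3$ (Corollary 5.2). If one keeps the squares and economizes on the coset relations instead, then normal subgroups with simple quotient suffice, and every finite simple group is needed (Proposition 5.3). That argument uses the count of composition factors introduced by Barnea, Ershov, Le Boudec, Reid, Vannacci and Weigel \cite{BE} and developed by Le Boudec \cite{LB}.

Central extensions in which the pentagon relation holds only up to a central element are familiar from quantum Teichm\"uller theory; see \cite{FS} for Thompson's group and \cite{FK}, \cite{Xu} for surfaces of finite type. In Theorem 5.1 centrality is not imposed but follows from a single relation. The cocycle which counts pentagons on one surface is also known \cite{P2}, \cite{AC}, \cite{Ig}. Dividing it by the index gives the necessity in a). It also shows that no change of generators can remove the need for an infinite sequence of relations among finitely many elements.

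\head{Theorem 6.2} {\it There is a finitely generated subgroup $\Phi<Mod(\Hs)$ whose inclusion does not factor through any finitely presented group. In particular, $Mod(\Hs)$ is not an ascending union of finitely presented groups.}

\section{Preliminaries}

Write $\Gamma=PSL_2(\Z)$ and $M=Mod(\Hs)$, and let $\tau_*$ be the Farey tessellation. A {\it tessellation} will always be a TLC tessellation in the sense of \cite{PS}, that is, the lift of an ideal triangulation of $\D/K$ for a torsion free finite-index subgroup $K<\Gamma$. The group $M$ acts transitively on tessellations. The stabilizer $\Gamma_\tau$ of $\tau$ is a conjugate of $\Gamma$ and acts simply transitively on the oriented edges of $\tau$ \cite{PS}.

\head{Definition 2.1} A {\it lattice} is a torsion free finite-index subgroup $K$ of some $\Gamma_\tau$. An object is {\it periodic} if it is invariant under a lattice. We write $S_K$ for the oriented punctured surface made from the triangles of $\tau$ modulo $K$, and we call $n(K)=[\Gamma_\tau:K]=6|\chi(S_K)|$ the {\it index} of $K$.

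\medskip

Any two lattices are commensurable. The $K$-invariant tessellations correspond to the ideal triangulations of $S_K$, each of which has $n(K)/3$ triangles. An orientation preserving homeomorphism $S_K\to S_{K'}$ lifts to an element of $M$ which conjugates $K$ to $K'$.

\head{Definition 2.2} The vertices of the {\it triangulation complex} $\X$ are the tessellations. Let $K$ be a lattice preserving $\tau$. If erasing one $K$-orbit of edges of $\tau$ leaves triangles and one orbit of quadrilaterals, then inserting the other diagonals is a {\it $K$-move}. These moves are the edges of $\X$. If erasing two orbits leaves triangles together with two orbits of quadrilaterals, or with one orbit of pentagons, then the resulting cycle of four or five $K$-moves bounds a {\it $K$-square} or a {\it $K$-pentagon}, of index $n(K)$. Finally, if $H<K$ has finite index, then a $K$-move can be {\it subdivided} into $[K:H]$ successive $H$-moves, taken in any order. The $K$-move and any such subdivision bound a {\it coset cell}.

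\head{Theorem 2.3} \cite[Theorem 3.1]{BPS} {\it The complex $\X$ is connected and simply connected.}

\medskip

We also need the following facts about one surface. Recall that the associahedron of a polygon is a convex polytope whose faces correspond to the sets of disjoint diagonals.

\head{Theorem 2.4} \cite{Ha2}, \cite{P1}, \cite{Hat} {\it The decompositions of $S_K$ into ideal polygons index the cells of a contractible complex $Z_K$, each cell being the product of the associahedra of the polygons. The two-skeleton of $Z_K$ is formed by the $K$-moves, $K$-squares and $K$-pentagons. Any two ideal triangulations of $S_K$ are joined by moves which do not change their common edges.}

\medskip

The dual graph of a decomposition of $S_K$ into polygons is a deformation retract of $S_K$. Its finite connected covers therefore correspond to finite-index subgroups of $K$, and we shall construct such subgroups from M. Hall's theorem in the form given by Stallings.

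\head{Lemma 2.5} \cite{St} {\it Let $\Theta\to\mathcal G$ be an immersion of finite connected graphs, where $\mathcal G$ has no vertex of valence one. Then $\Theta$ embeds, over $\mathcal G$, in a finite connected cover of $\mathcal G$. If $\Theta$ is not itself a cover, then the degree can be any sufficiently large integer.}

\medskip

For the last assertion, note that the degree of Stallings' completion is the largest number of vertices of $\Theta$ over one vertex of $\mathcal G$. Attaching new terminal edges to $\Theta$ one at a time raises this number to any larger value.

For a set $\Rel$ of squares and pentagons, let $\X_\Rel$ be the union of the one-skeleton of $\X$, all coset cells, and the $M$-translates of the cells in $\Rel$. Let $\Lambda(\Rel)<\Q$ be generated by the reciprocals of the indices of the pentagons in $\Rel$.

\section{The square cells}

Let $\delta$ be a periodic decomposition of $\D$ into triangles and quadrilaterals, obtained by erasing edges from a tessellation. If the lattice $H$ preserves $\delta$, then the $H$-invariant tessellations containing $\delta$ are the vertices of a cube $C(\delta,H)$. Its edges are $H$-moves and its two-faces are $H$-squares. For $H'<H$, subdivision shows that the boundary of a two-face of $C(\delta,H)$ is homotopic in $\X_\emptyset$ to the perimeter of a grid of two-faces of $C(\delta,H')$. Thus, to contract these boundaries, we may replace $H$ by any finite-index subgroup.

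\head{Lemma 3.1} {\it If $\sigma$ is such a decomposition consisting only of quadrilaterals, then the boundary of each two-face of $C(\sigma,H)$ is null-homotopic in $\X_\emptyset$.}

\head{Proof} Let $G$ be the commutator subgroup of $\Gamma$, so that $S_G$ is the once-punctured torus. Erasing one $G$-orbit of edges from $\tau_*$ gives a decomposition $\sigma_*$ into a single $G$-orbit of quadrilaterals. Match an oriented edge of $\sigma_*$ with one of $\sigma$ and continue one quadrilateral at a time. This gives a bijection of $\Q\cup\{\infty\}$ preserving the cyclic order, and hence a homeomorphism $h$ of $S^1$ with $h(\sigma_*)=\sigma$.

The group of orientation preserving homeomorphisms of $S^1$ preserving $\sigma_*$ acts freely on its oriented edges. The subgroups $G$ and $h^{-1}Hh$ have finitely many orbits, so both have finite index in this group. It follows that $h\in M$. We may therefore assume that $\sigma=\sigma_*$ and, after shrinking $H$, that $H<G$.

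Every monotone edge-path in the cube from $\tau_*$ to the opposite vertex is now a subdivision of the same $G$-move. All these paths are thus homotopic in $\X_\emptyset$. For any two-face, there are two such paths which agree except that they pass around this face on opposite sides. \qed

\medskip

A {\it marking} of $\delta$ is a periodic set of its edges which contains exactly one side of each triangle, and either no side or exactly one pair of opposite sides of each quadrilateral. A quadrilateral with no side in the marking is {\it unmarked}.

\head{Lemma 3.2} {\it There is a finite set of markings of $\delta$ such that any two quadrilaterals of $\delta$ are both unmarked in one of them.}

\head{Proof} Let $K$ be a lattice preserving $\delta$, and fix a quadrilateral $q$. We find six markings such that $q$ is unmarked in all of them and every other quadrilateral is unmarked in at least one. This suffices, since there are finitely many $K$-orbits of quadrilaterals and each marking has finitely many $K$-translates.

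Let $\mathcal G$ be the dual graph of $\delta/K$. Call a path {\it straight} if it does not backtrack and passes through each four-valent vertex along opposite edges. Follow each of the two straight paths through $q$ in both directions until it reaches a trivalent vertex. The result $s$ is either a closed path which meets no trivalent vertex, or a segment with trivalent endpoints. In the first case, let $\Theta_s$ be a circle mapped onto $s$.

In the second case, join opposite edges at the four-valent vertices, so that $s$ becomes an edge of a finite trivalent graph. In such a graph each directed edge has two successors and two predecessors, so every path without backtracking extends to a closed one. Hence there are closed straight paths $s\rho_1$ and $s\rho_2$ such that $\rho_1,\rho_2$ begin along different half-edges and end along different half-edges. Replacing $\rho_i$ by $\rho_is\rho_i$ if necessary, we may assume that $\rho_i$ has an even number of interior trivalent vertices. Let $\Theta_s$ be the abstract theta graph with arcs $s,\rho_1,\rho_2$.

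The wedge $\Theta$ of the two graphs $\Theta_s$ at $q$ immerses in $\mathcal G$. Embed it in a finite cover $\mathcal G'$ by Lemma 2.5. Give weight $0$ to the edges of the two paths $s$, and weight $1/3$ to the edges outside $\Theta$. Along each $\rho_i$, begin with weight $1/2$ and switch between $1/2$ and $1/6$ at each trivalent vertex. By parity, the last weight is again $1/2$. The weights at every trivalent vertex of $\mathcal G'$ now sum to $1$. At a four-valent vertex, opposite edges have equal weights, say $y$ for one pair and $y'$ for the other. We have $y=y'=0$ at $q$, and $y+y'\le5/6$ elsewhere.

Take six copies of each vertex of $\mathcal G'$ with its half-edges. At a trivalent vertex, mark one half-edge in each copy, so that a half-edge of weight $x$ is marked in $6x$ copies. At a four-valent vertex, mark the first pair in $6y$ copies and the second pair in $6y'$ other copies, and leave the rest unmarked. Over each edge, join marked half-edges to marked ones and unmarked half-edges to unmarked ones. This produces a six-sheeted, possibly disconnected, cover of $\mathcal G'$.

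Project the dual tree of $\delta$ to $\mathcal G'$, sending $q$ to the wedge point. The six lifts of this projection pull back six markings of $\delta$. They have the required property, because all six copies of $q$ and at least one copy of every other four-valent vertex are unmarked. \qed

\head{Theorem 3.3} {\it The boundary of every square is null-homotopic in $\X_\emptyset$.}

\head{Proof} The square is $C(\delta,K)$ for some $\delta$ and $K$. Choose $H<K$ preserving all the markings of Lemma 3.2. It is enough to treat a two-face of $C(\delta,H)$. Let $\tau$ be a vertex of this face, and let $Hq_1,Hq_2$ be the quadrilaterals whose diagonals vary on it. Choose a marking in which $q_1$ and $q_2$ are unmarked. Erase from $\tau$ the marked edges and the diagonals of all unmarked quadrilaterals.

Every triangle of $\tau$ loses exactly one side. For a half of a marked quadrilateral, this holds whichever diagonal is present, because the marked sides are opposite. We obtain an $H$-invariant decomposition $\sigma$ into quadrilaterals, among which are $q_1$ and $q_2$. Our face is a face of $C(\sigma,H)$, and Lemma 3.1 applies. \qed

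\section{The pentagon cells}

A {\it region} of $\tau$ is a periodic union of its triangles. An edge-path from $\tau$ {\it lies in} a region if it changes only edges interior to that region. Two paths lying in regions with disjoint interiors span a grid of squares once they are subdivided for a common lattice. By Theorem 3.3, performing them in either order gives homotopic paths in $\X_\emptyset$. We use this commutativity throughout.

Each triangulation of an ideal pentagon is a fan at one of its vertices. We orient the pentagon cells so that each move advances the apex of the fan two steps counterclockwise. The action of $M$ preserves these orientations.

Let $U$ be a periodic family of pentagons with disjoint interiors, each a union of three triangles of $\tau$. Performing the five moves in all of them simultaneously defines a loop $\pi(\tau,U)$ based at $\tau$. Simultaneous moves are made one $H$-orbit at a time, and neither the order nor the lattice $H$ affects the homotopy class. Commutativity gives
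\begin{equation}\label{add}
\pi(\tau,U\sqcup U')=\pi(\tau,U)\,\pi(\tau,U').
\end{equation}

The associahedron of a hexagon has three square faces and six pentagonal faces $P_1,\dots,P_6$, where $P_i$ omits the $i$th vertex. Rotating the hexagon by one step preserves no proper face. The rotation therefore has no fixed point on the boundary sphere, and so reverses its orientation. Hence the boundary of this three-cell is
\begin{equation}\label{hex}
\pm\sum_{i=1}^6(-1)^iP_i+\text{squares}.
\end{equation}

\head{Lemma 4.1} {\it There is an $M$-invariant homomorphism $\mu:H_1(\X_\emptyset)\to\Q$ which takes the value $1/n$ on the boundary of every pentagon of index $n$.}

\head{Proof} Let $\omega_H$ be the two-cochain on $Z_H$ equal to $1$ on pentagons and $0$ on squares. A three-cell of $Z_H$ is a cube, a pentagonal prism, or the associahedron of a hexagon. The two pentagons of a prism occur with opposite signs, so \eqref{hex} shows that $\omega_H$ is a cocycle. Since $Z_H$ is contractible, the formula $\mu_H(\partial c)=\omega_H(c)/n(H)$ defines a homomorphism on its one-cycles.

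Let $H'<H$. Modulo boundaries of $H'$-squares, the subdivision of an $H$-move is independent of the order. In the same sense, the boundary of an $H$-square subdivides to zero, and the boundary of an $H$-pentagon subdivides to the sum of the boundaries of $[H:H']$ positively oriented $H'$-pentagons, as in \eqref{add}. These boundaries generate the one-cycles of $Z_H$, so subdivision followed by $\mu_{H'}$ equals $\mu_H$.

Given a one-cycle of $\X$, subdivide it into $H$-moves for one sufficiently small $H$ and apply $\mu_H$. The result is independent of $H$, is $M$-invariant, and vanishes on boundaries of coset cells. \qed

\medskip

Now fix $\Rel$. Call an ideal polygon $D$ {\it $H$-embedded} if it is a union of triangles of an $H$-invariant tessellation, its vertices lie over distinct punctures of $S_H$, and $S_H$ has at least three other punctures. Then $D$ projects to an embedded closed disk in the compactification of $S_H$. A loop in the flip graph of $D$ gives a loop of $H$-moves once the complement of $HD$ is triangulated. By Theorem 2.4 and commutativity, its free homotopy class in $\X_\Rel$ is the same for all periodic triangulations of the complement.

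\head{Lemma 4.2} {\it Let $D$ be $H$-embedded and $D'$ be $H'$-embedded, where $n(H)=n(H')$, and suppose their vertices are matched by a bijection preserving the cyclic order. Then a loop in the flip graph of $D$ is null-homotopic in $\X_\Rel$ if and only if the corresponding loop for $D'$ is.}

\head{Proof} Let $m\ge3$ be the number of other punctures of $S_H$. A double cover branched at an even number $b\ge2$ of them is connected, is trivial over the disk $D$, and has $2m-b$ other punctures. Taking $b=2$ once makes this number even and at least $4$. Thereafter, $b=m$ leaves it unchanged and $b=m-2$ increases it by two.

We can thus pass to covers of $S_H$ and $S_{H'}$ of equal degree, trivial over $D$ and $D'$, with equally many punctures. They have the same Euler characteristic. Some orientation preserving homeomorphism between them therefore takes the copies of $D$ to the copies of $D'$, respecting the matching of vertices. Its lift is an element of $M$ carrying one loop to the other, up to subdivision and the triangulation of the complement. \qed

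\medskip

For a fixed index $n$, let $L_k$ be the fundamental group of the flip graph of a $k$-gon modulo the loops which are null-homotopic in $\X_\Rel$. By Lemma 4.2, its relations do not depend on the embedded $k$-gon and are invariant under rotation. The group $L_k$ is generated by the conjugates of its pentagon loops. A polygon spanned by $j$ of the $k$ vertices gives an injection $L_j\to L_k$.

\head{Proposition 4.3} {\it Suppose $\Rel$ contains a $K$-pentagon with $n(K)>12$. If $n$ is a sufficiently large multiple of $n(K)$, then $L_6$ is abelian and its six pentagon loops are equal.}

\head{Proof} Write the boundary of the given cell as $\pi(\tau,U)$, where $U=KQ$ for an ideal pentagon $Q$. Thus $\pi(g\tau,gU)=1$ in $\X_\Rel$ for all $g\in M$. By a {\it tile} we mean a pentagon of $U$ or a triangle of $\tau$ outside these pentagons. There are four steps.

\head{Choice of the lattice.} Let $V$ be a finite set of ideal vertices. We claim that for every large $d$ there is $H<K$ of index $d$ such that:

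(i) the points of $V$ lie over distinct punctures of $S_H$;

(ii) if $v\ne v'$ are in $V$, then any tile with vertices in both $Hv$ and $Hv'$ is an $H$-translate of a tile having $v$ and $v'$ as vertices.

In the dual tree $T$ of the tiling, the tiles at $v$ form a line $\ell_v$, which is translated by a peripheral element $k_v\in K$. Two such lines share at most an edge. Choose a finite subtree $T_0$ which meets every $\ell_v$ and contains their pairwise intersections. For large $m$, form $\Theta$ from $T_0\cup\bigcup_v\ell_v$ by wrapping each $\ell_v$ onto the circle $\ell_v/k_v^m$. Then $\Theta$ immerses in $T/K$ and is not a cover. In the cover given by Lemma 2.5, the circle $\ell_v/k_v^m$ consists exactly of the tiles at the puncture under $v$. This gives (i) and (ii).

We take $V$ to consist of the vertices of the finitely many polygons constructed below and three more points. All these polygons are then $H$-embedded.

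\head{The group $L_8$ is abelian.} Let $A$ be an $H$-embedded polygon which is a union of tiles. By \eqref{add}, the product of the loops of the pentagons of $U$ in $A$ is the inverse of a loop lying outside $HA$. Hence
\begin{equation}\label{central}
\text{the product of the loops of the pentagons of $U$ in $A$ is central in the group of $A$.}
\end{equation}

Build a polygon $A_0$ by adding adjacent tiles beyond each side of $Q$, one at a time, stopping as soon as at least three triangles of $\tau$ have been added beyond that side. It has at most $30$ vertices. Any pentagon of $U$ in $A_0$ other than $Q$ was the last tile added on its side, so its vertices are consecutive in $A_0$. We claim that $A_0$ can be chosen so that the loop of $Q$ is central in its group.

Suppose first that some component of the complement of $U$ contains infinitely many triangles. After translating by $K$, it adjoins $Q$. We can then attach any number of triangular tiles beyond one side of $Q$. By \eqref{central} and Lemma 4.2, the loop of a pentagon with five consecutive vertices is central in $L_k$ for all $k\le30$. Applying \eqref{central} to $A_0$ proves the claim.

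Otherwise the components are finite polygons. Modulo $K$ they have at most five sides in all, and they contain $n(K)/3-3\ge3$ triangles. They therefore form a single orbit of pentagons, and one of them adjoins each side of $Q$. We take $A_0$ to be the union of $Q$ and these five, and the claim is \eqref{central}.

Since $A_0$ has at least three vertices beyond each side of $Q$, every position of a pentagon in an octagon is realized by $Q$ and three other vertices of $A_0$. All pentagon loops of $L_8$ are therefore central. So $L_8$, $L_7$ and $L_6$ are abelian. We write them additively, and denote by $\nu(v_1,\dots,v_5)$ the loop of the pentagon with the given vertices.

\head{A relation in the heptagon.} List the vertices of $Q$ counterclockwise as $c,x,a,y,b$, where $ac$ and $ab$ are its diagonals in $\tau$. Let $(x,x',a)$ and $(a,y',y)$ be the triangles of $\tau$ beyond the sides $xa$ and $ay$. We show that in the heptagon $(c,x,x',a,y',y,b)$,
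\begin{equation}\label{hept}
\nu(c,x',a,y,b)-\nu(c,x,a,y,b)=\nu(c,x',a,y',b)-\nu(c,x,a,y',b).
\end{equation}

Work on $S_H$. Let $R$ be the union of the triangle $(c,x,a)$ and all tiles other than $Q$ with a vertex at $x$ or $x'$. Define $R'$ in the same way from $(a,y,b)$ and $y,y'$. In $\D$, the triangle $(a,b,c)$ separates $x,x'$ from $y,y'$, so $Q$ is the only tile with a vertex in each pair. By (ii), the regions $R$ and $R'$ have disjoint interiors. By (i), $R$ contains every triangle at $x$ or $x'$, and similarly for $R'$.

Let $f$ be the half twist along the edge $xx'$ which moves $x$ to $x'$ through the triangle $(x,x',a)$. It is supported in $R$ and takes $Q$ to $(c,x',a,y,b)$. Let $\phi$ be the move which replaces $xa$ by $cx'$. The triangulations $\phi\tau$ and $f\tau$ agree outside $R$, and both contain the triangle $(c,x',a)$. By Theorem 2.4, there is a path $\alpha$ from $\tau$ to $f\tau$ which lies in $R$, begins with $\phi$, and afterwards preserves this triangle. Define $f',\phi',\alpha'$ symmetrically in $R'$.

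For $i,j\in\{0,1\}$, transport the relation $\pi(f^if'^j\tau,f^if'^jU)=1$ to $\tau$ along $\alpha^i\alpha'^j$. By \eqref{add} and commutativity, it takes the form
$$q_{ij}\,v_i\,v'_j\,w=1.$$
Here $q_{ij}$ comes from $f^if'^jQ$. The loop $v_i$ comes from the other pentagons in $R$; it lies in $R$ and is independent of $j$. Likewise $v'_j$ lies in $R'$ and is independent of $i$, and $w$ is a fixed loop lying outside both regions. It follows that $q_{1j}q_{0j}^{-1}=v_1^{-1}v_0$ is independent of $j$. The parts of $\alpha^i$ and $\alpha'^j$ after their first moves avoid $f^if'^jQ$. Hence $q_{ij}$ is the loop of this pentagon transported along $\phi^i\phi'^j$, which is a path in the heptagon. This proves \eqref{hept}.

\head{Computation in the octagon.} Label the vertices of an octagon counterclockwise as $x,x',1,\dots,6$. For $i<s<t<j$, put
$$e(i,j)=\nu(x',i,s,t,j)-\nu(x,i,s,t,j).$$
By Lemma 4.2, we may apply \eqref{hept} to the heptagons $(j,x,x',i,s,s',t)$ and $(s,t,t',j,x,x',i)$. This shows that $e(i,j)$ does not depend on $s$ or $t$. For $i<i'\le3$, subtract the relations given by \eqref{hex} for the hexagons $(x,i,i',4,5,6)$ and $(x',i,i',4,5,6)$. We obtain
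$$e(i,6)=e(i',6)+e(i,5).$$
The choices $(i,i')=(1,2)$ and $(1,3)$ give $e(2,6)=e(3,6)$. The choice $(2,3)$ then gives $e(2,5)=0$. Thus, in the hexagon $(x,x',2,3,4,5)$, the pentagons omitting $x$ and $x'$ have equal loops. By rotation, all six loops are equal. \qed

\head{Theorem 4.4} {\it For every $\Rel$, the homomorphism $\mu$ induces a surjection $\pi_1(\X_\Rel)\to\Q/\Lambda(\Rel)$. It is an isomorphism if $\Rel$ contains a pentagon of index greater than $12$.}

\head{Proof} The first statement follows from Lemma 4.1, since every positive integer divides the index of some pentagon of $\X$.

For the second, call a lattice $H<\Gamma_\tau$ {\it deep} for $\tau$ if every hexagon made of four triangles of $\tau$ is $H$-embedded and $n(H)$ is a large multiple of $n(K)$ as in Proposition 4.3. Deep lattices exist. Indeed, there are finitely many $\Gamma$-orbits of Farey hexagons, and a principal congruence subgroup of large level is normal and separates any given finite set of cusps. Finite-index subgroups of deep lattices are deep.

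Any two pentagons of $\tau$ are joined by a chain in which consecutive pentagons lie in a common hexagon of $\tau$. By Proposition 4.3, if $H$ is deep then the loop $z(\tau,H)=\pi(\tau,HQ)$ is the same for all pentagons $Q$ of $\tau$. By \eqref{add}, $z(\tau,H)=z(\tau,H')^{[H:H']}$ for $H'<H$. Hence there is a homomorphism
$$z_\tau:\Q\to\pi_1(\X_\Rel,\tau),\qquad z_\tau(1/n(H))=z(\tau,H).$$
Again by \eqref{add}, every pentagon cell of index $n$ at $\tau$ has boundary $z_\tau(1/n)$.

We claim that transport along an edge from $\tau$ to $\tau'$ takes $z_\tau$ to $z_{\tau'}$. After subdividing, we may assume that the edge is a move on a surface with more than ten triangles. Removing the two triangles involved leaves at most four components, so one component contains a pentagon $Q$. The move takes $\pi(\tau,HQ)$ to $\pi(\tau',HQ)$ for all sufficiently small $H$, which proves the claim.

By Theorems 2.3 and 3.3, $\pi_1(\X_\Rel)$ is generated by transported boundaries of pentagons. So $z_{\tau_*}$ is onto. It kills $\Lambda(\Rel)$, and its composition with $\mu$ is the projection $\Q\to\Q/\Lambda(\Rel)$. \qed

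\section{Presentation of $Mod(\Hs)$}

We recall the presentation \cite[Theorem 4.3]{BPS}, rewritten with the edge stabilizers eliminated and with one generator for every edge at $\tau_*$. The generators are the group $\Gamma$ and, for each edge $E=(\tau_*,\tau)$, its Whitehead homeomorphism $g_E$, which takes $\tau_*$ to $\tau$. The relations coming from the one-skeleton are
\begin{equation}\label{edge}
\gamma\,g_E=g_{\gamma E}\,\gamma',\qquad g_E\,g_{\bar E}=\gamma''.
\end{equation}
Here $\gamma\in\Gamma$, $\bar E=(\tau_*,g_E^{-1}\tau_*)$, and $\gamma',\gamma''$ are the elements of $\Gamma$ which make these equations true in $M$. A two-cell with consecutive vertices $\tau_*=\tau_0,\tau_1,\dots,\tau_r=\tau_*$ gives the relation
\begin{equation}\label{cell}
g_{E_1}\cdots g_{E_r}=\gamma,\qquad E_i=\bigl(\tau_*,(g_{E_1}\cdots g_{E_{i-1}})^{-1}\tau_i\bigr),
\end{equation}
where $\gamma\in\Gamma$ is the value of the left side in $M$. These are the square, pentagon and coset relations.

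Let $\X'\subset\X$ be an $M$-invariant subcomplex containing the one-skeleton. Impose \eqref{edge}, and impose \eqref{cell} for at least one cell from each orbit of two-cells of $\X'$. The resulting group consists of all lifts of elements of $M$ to the universal cover of $\X'$. This is Brown's theorem \cite{Br} for the group of lifts. Concretely, the first relation in \eqref{edge} reduces a word to an edge-path followed by an element of $\Gamma$, the second cancels backtracking, and \eqref{cell} moves the path across a two-cell. The kernel of the map to $M$ is therefore $\pi_1(\X')$.

\head{Theorem 5.1} {\it Let $\Rel$ be any set of square and pentagon relations. Let $M_\Rel$ be generated by $\Gamma$ and the $g_E$, subject to \eqref{edge}, the coset relations and $\Rel$.

\noindent a) The natural map $M_\Rel\to Mod(\Hs)$ is an isomorphism if and only if every prime power divides the index of some pentagon in $\Rel$.

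\noindent b) If $\Rel$ contains a pentagon of index greater than $12$, then the kernel of this map is central and isomorphic to $\Q/\Lambda(\Rel)$.}

\head{Proof} The kernel is $\pi_1(\X_\Rel)$. Under the hypothesis of b), Theorem 4.4 identifies it with $\Q/\Lambda(\Rel)$ by means of $\mu$. It is central because $\mu$ is $M$-invariant.

The condition in a) says that $\Lambda(\Rel)=\Q$. It is necessary by the first statement of Theorem 4.4. It forces the indices to be unbounded, so it is sufficient by b). \qed

\head{Corollary 5.2} {\it A complete set of relations for $Mod(\Hs)$ is given by \eqref{edge}, the coset relations, and, for each $m\ge3$, the relation of the $\Gamma(m!)$-pentagon with vertices $\infty,0,1,2,3$. Whenever $\Rel$ completes the presentation, it still does so after any finitely many of its relations are deleted.}

\head{Proof} The five vertices are inequivalent under $\Gamma(6)$, so these pentagon cells exist. The translation $z\mapsto z+1$ has order $m!$ in $\Gamma/\Gamma(m!)$, so $m!$ divides the index. Both statements now follow from Theorem 5.1 a). \qed

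\medskip

We turn to the coset relations.

\head{Proposition 5.3} {\it Let $\mathcal S$ be a class of finite simple groups. Keep \eqref{edge} and all square and pentagon relations, but keep only the coset relations for normal subgroups $H\lhd K$ with $K/H\in\mathcal S$. These relations present $Mod(\Hs)$ if and only if $\mathcal S$ contains every finite simple group.}

\head{Proof} Suppose $\mathcal S$ contains every finite simple group. Given $H<K$, let $N$ be the normal core of $H$ in $K$. Composition series of $K/N$ and $H/N$ turn a $K$-move and its subdivision into $H$-moves into two paths of $N$-moves. These differ only in their order, so they are homotopic through squares. Thus all coset relations follow.

Suppose instead that $T\notin\mathcal S$. For subgroups $A,B<M$ commensurable with $\Gamma$, choose a finite-index subgroup $N$ subnormal in both. Following \cite{BE} and \cite{LB}, let $m(A:B)$ be the number of factors isomorphic to $T$ in a composition series from $N$ to $A$, minus the corresponding number from $N$ to $B$. By the Jordan--H\"older theorem this is independent of the choices, and $m(A:C)=m(A:B)+m(B:C)$. Put $h(\tau)=m(\Gamma:\Gamma_\tau)$.

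The function $h$ is not constant. To see this, choose a finite group $F$ in which $T$ occurs as a composition factor a different number of times than in $\Z/|F|$. One can take $F=T$ if $T$ is nonabelian, and a large alternating group otherwise. A surface $S_K$ of large genus has regular covers $S_{K_1},S_{K_2}$ with groups $F$ and $\Z/|F|$ which are unbranched at the punctures. They are homeomorphic, so $gK_1g^{-1}=K_2$ for some $g\in M$. Then $h(g\tau_*)=m(\Gamma:K_2)-m(\Gamma:K_1)\ne0=h(\tau_*)$.

Assign to a $K$-move from $\tau$ to $\tau'$ the integer
$$\bigl(h(\tau')-h(\tau)\bigr)\,m(\Gamma:K).$$
This depends only on the oriented edge, since all lattices defining the same move have the same index, $1$ or $2$, in $\Gamma_\tau\cap\Gamma_{\tau'}$. The sum around a square or a pentagon is zero. Around a coset cell for $H<K$ it is $\pm(h(\tau')-h(\tau))\,m(K:H)$, which is zero for the cells we kept. But some $K$-move has $h(\tau')\ne h(\tau)$, and the free group $K$ has a finite-index subgroup $H$ with $m(K:H)\ne0$. The corresponding coset relation does not follow from those we kept. \qed

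\medskip

Theorem 3.3 uses coset cells for arbitrary subgroups, while Proposition 5.3 uses the squares. We have not shown that the two reductions can be made at once.

\section{No finitely presented overgroup}

The surjection $\mu:\pi_1(\X_\emptyset)\to\Q$ defines a regular cover of $\X_\emptyset$. The lifts of elements of $M$ to this cover form a central extension $\widetilde M$ of $M$ by $\Q$. Let $\kappa\in H^2(M;\Q)$ be its class.

Let $Y\subset S_K$ be a compact subsurface with one boundary component. Choosing a basepoint outside $Y$ and a lift of it gives a homomorphism $\iota:Mod(Y)\to M$. The other lifts of a mapping class differ from this one by elements of $K$.

\head{Lemma 6.1} {\it There are a finitely generated subgroup $\Phi<M$, lattices $K_j$ with $n(K_j)=2^jn(K_0)$, and such subsurfaces $Y_j\subset S_{K_j}$ of genus at least $5$, for which $\iota(Mod(Y_j))<\Phi$ for all $j\ge0$.}

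\head{Proof} For a nonseparating curve $d\subset S_K$, let $S_d$ be the double cover defined by intersection with $d$ modulo two. Given $\Phi$, call $(K,Y)$ {\it good} if:

(i) $\Phi$ contains $K$ and the lifts of $Mod(Y)$;

(ii) whenever $d,c\subset Y$ are disjoint curves with $Y-(d\cup c)$ connected, $\Phi$ contains the lifts of the Dehn twist about each of the two preimages of $c$ in $S_d$.

The group $Mod(Y)$ is transitive on such ordered pairs $(d,c)$, and $K$ exchanges the two preimages. In the presence of (i), it is therefore enough to verify (ii) for one pair and one preimage. Fix $Y_0\subset S_{K_0}$ of genus $5$, and let $\Phi$ be generated by $K_0$, $\iota(Mod(Y_0))$ and one twist as in (ii). Then $(K_0,Y_0)$ is good. We show that a good pair $(K,Y)$ of genus $h\ge5$ yields a good pair of genus $2h-1$ on a double cover.

By Humphries' theorem \cite[Section 4.4]{FM}, $Mod(Y)$ is generated by the twists about a chain $c_1,\dots,c_{2h}$ with regular neighborhood $Y$ and about a boundary curve $c_0$ of a neighborhood of $c_1\cup c_2\cup c_3$. Let $d$ be a boundary curve of a neighborhood of $c_1\cup\dots\cup c_{2h-1}$. It meets $c_{2h}$ once. For $0\le i<2h$, it is disjoint from $c_i$ and $Y-(d\cup c_i)$ is connected.

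In $S_d$, the configuration $c_0,\dots,c_{2h-1}$ has two disjoint copies, which we denote by $c_i^+$ and $c_i^-$. The preimage of $c_{2h}$ is a single curve $a$. Let $Y'$ be a regular neighborhood of the chain
$$c_1^+,\dots,c_{2h-1}^+,\ a,\ c_{2h-1}^-,\dots,c_2^-.$$
The twists about the $c_i^\pm$ lift into $\Phi$ by (ii). So does the twist about $a$, because it covers the square of the twist about $c_{2h}$. Humphries' theorem gives (i) for $Y'$.

For (ii), put $d'=c_{2h-2}$, and let $\widehat S$ be the common double cover of $S_d$ and $S_{d'}$. The preimage of $c_{2h}$ in $\widehat S$ has two components, which are the two preimages of $a$. Each doubly covers a preimage of $c_{2h}$ in $S_{d'}$, and its twist covers the square of the twist about that curve. By (ii) for the pair $(d',c_{2h})$, these twists lift into $\Phi$.

The cover $\widehat S\to S_d$ is defined by intersection with $c_{2h-2}^+\cup c_{2h-2}^-$. These two curves and $a$ are disjoint and together do not separate $Y'$. Join the two curves by a band missing $a$ to obtain a curve $d''$. Then $d''$ defines the same cover, and $Y'-(d''\cup a)$ is connected. We have verified (ii) for the pair $(d'',a)$, which completes the induction. \qed

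\head{Theorem 6.2} {\it The inclusion of the finitely generated group $\Phi$ in $Mod(\Hs)$ does not factor through any finitely presented group. In particular, $Mod(\Hs)$ is not an ascending union of finitely presented groups.}

\head{Proof} Let $Y\subset S_K$ have genus $5$ and one boundary component. The inclusion of the one-skeleton of $Z_K$ in $\X_\emptyset$ is equivariant for $\iota$, and $\mu(\partial c)=\omega_K(c)/n(K)$ for every two-chain $c$ of $Z_K$. Hence $\iota^*\kappa=\pm[\omega_K]/n(K)$, where $[\omega_K]$ is the class defined by the invariant cocycle $\omega_K$ on the contractible complex $Z_K$.

This cocycle is dual to the Witten cycle of fat graphs with one five-valent vertex. By \cite{P2}, \cite{AC} and \cite[Theorem 0.1]{Ig}, its rational class is $\pm12$ times the first Miller--Morita--Mumford class $\kappa_1$, up to Euler classes at the punctures. Those Euler classes vanish on $Mod(Y)$, while $\kappa_1\ne0$ in $H^2(Mod(Y);\Q)$ \cite{Ha1}. Fix a class in $H_2(Mod(Y);\Z)$ on which $\kappa_1$ has a nonzero value $r$. Then $\kappa$ takes the value $\pm12r/n(K)$ on its image.

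By Lemma 6.1, the values of $\kappa$ on $H_2(\Phi;\Z)$ include $12r/(2^jn(K_0))$ for every $j$. They therefore lie in no finitely generated subgroup of $\Q$. Since the second homology of a finitely presented group is finitely generated, the inclusion cannot factor through such a group. \qed

\medskip

Thus, in every presentation of $Mod(\Hs)$, infinitely many defining relations are needed to derive the relations among the finitely many generators of $\Phi$. The class $\kappa$ responsible for this vanishes on $\widetilde M$, which leaves the following problem open.

\head{Question} Is $\widetilde M$ an ascending union of finitely presented groups?

\end{document}
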